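# Brane emission of fermions by a (4+n)-dimensional rotating black hole: analytic laws for arbitrary rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hawking emission of brane-localised fermions by a rotating higher-dimensional black hole has been computed numerically for particular values of the number $n$ of extra dimensions and the rotation parameter $a$. We treat the whole range $n\ge2$, $a\ge0$ analytically. Up to absolute constants, the particle and energy emissivities are $n^3(1+a^2)^{3/2}$ and $n^4(1+a^2)^{5/2}$ in horizon units. For large $n$ we obtain both in closed form, with relative error $O(n^{-1/2})$ uniformly in $a$. We also find the limiting angular momentum flux, spectra, angular distributions and helicity asymmetry. The limit is not a black body: the power is $0.893\ldots$ times its geometrical-optics value.

## 1 Introduction

In theories with large extra dimensions [1], a small black hole is described by the Myers–Perry solution [2], and it radiates Standard Model particles along the brane [3]. Its fermion emission was first computed without rotation [4] and then with rotation [5, 6].

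Casals, Dolan, Kanti and Winstanley [6] obtained the particle, energy and angular momentum fluxes and the angular distributions numerically, for $n\le7$. They found strong enhancement with both $n$ and $a$, and concentration of the radiation at the equator. Later numerical work addressed rapid rotation and helicity [7, 8]. The analytic results for this system hold at low energy and slow rotation [9], concern the low-energy angular profile [10], or give the high-energy cross-section [9]. For scalars there are rigorous lower bounds on individual transmission coefficients [11]. Greybody factors are reviewed in [12]. We know of no formula or two-sided bound for the total rates that is valid for arbitrary rotation.

In a large number $D$ of dimensions, emission into the *bulk* has been argued to approach that of a black body [13]. The near-horizon region then becomes the two-dimensional string black hole [14], on which the Dirac equation has a known hypergeometric solution [15]. Typical bulk quanta have frequency of order $D^2$. Brane quanta have frequency of order $D$, so they resolve the near-horizon region, and a greybody factor survives.

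In this work we control the complete mode sums. With horizon radius 1 and Hawking temperature $T$, we prove that

$$
\frac{dE}{dt}=\frac{I_E}{2\pi}\,T^4(1+a^2)^2\Big[1+(1+a^2)\frac{\arctan a}{a}\Big]\big(1+O(n^{-1/2})\big),
$$

$$
I_E=\frac72\zeta(3)+\frac{\pi^2}{6}-4\ln2-\frac{\pi^4}{180}.
$$

The error is uniform in $a$. This matters because the range allowed in collisions, $a\le(n+2)/2$ [6], grows with $n$. We also show that the same expression gives the power to within absolute constant factors for *every* $n\ge2$ and every $a$.

Sections 2 and 3 present the field equations and the fluxes. Section 4 analyses the angular and radial equations. Section 5 derives the transmission coefficient, emissivities, spectra and net flux, and Section 6 contains our conclusions.

## 2 Fermion field on the brane

We set $r_h=1$, so that $a$ is the parameter $a_*$ of [6], and take $n\ge2$. With $A=1+a^2$,

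$$
\Delta=r^2+a^2-Ar^{1-n},\qquad \Omega=\frac aA,\qquad 4\pi T=n-1+\frac2A .
$$

For a mode of frequency $\omega$ and half-integer azimuthal number $m$, the separated equations are [6]

$$
(\partial_\theta+V)S_1=\lambda S_2,\qquad(-\partial_\theta+V)S_2=\lambda S_1,\qquad V=a\omega\sin\theta-\frac m{\sin\theta},
$$

$$
\frac{d\mathbf P}{dr}=\Big(\frac{i[(r^2+a^2)\omega-am]}{\Delta}\sigma_3+\frac{\lambda}{\sqrt\Delta}\sigma_1\Big)\mathbf P,\qquad \mathbf P=\begin{pmatrix}P_-\\P_+\end{pmatrix}.
$$

Uniformity in $a$ comes from working at fixed $\varepsilon=\omega-m\Omega$, with the variables

$$
p=\frac{\lambda}{\sqrt A},\quad y=\sqrt A\,\theta,\quad x=\cos\theta,\quad \Sigma=1+a^2x^2,\quad u=\frac{a\sin\theta}{\sqrt A},\quad \varrho=\frac{A^{3/2}\sin\theta}{\Sigma}.
$$

Note that $1-u^2=\Sigma/A$ and $\varrho\,dy=A^2|dx|/\Sigma$. The angular system becomes

$$
S_1'+WS_1=pS_2,\qquad -S_2'+WS_2=pS_1,\qquad W=u\varepsilon-\frac m\varrho, \tag{1}
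$$

where the prime is $d/dy$. At every angle,

$$
\omega=\frac{\varepsilon-uW}{1-u^2},\qquad m=\varrho\,(u\varepsilon-W). \tag{2}
$$

The operator $\mathcal D$ defined by (1) is self-adjoint, with simple, discrete, non-zero eigenvalues $\pm p_j$ [16]. We take $p_j>0$ and real eigenfunctions that vanish at the poles, normalised by $\int|S|^2dy=1$, where $|S|^2=S_1^2+S_2^2$. The functions $\sqrt2S_{1,j}$ form an orthonormal basis.

With $s=r^2-1$, the radial system becomes

$$
f\frac{d\mathbf P}{dr}=(iq\sigma_3+\mu\sigma_1)\mathbf P,\qquad f=1-r^{1-n}+\frac sA,\qquad q=\varepsilon+\frac{\omega s}{A},\qquad \mu=p\sqrt f. \tag{3}
$$

Unless stated otherwise, positive constants $c,C$ and the constants in $O(\cdot)$ are independent of $n$, $a$ and the mode. We write $\asymp$ for two-sided bounds with such constants.

## 3 Hawking radiation in the form of fermions

Let $\mathbb T$ be the transmission coefficient, set to zero when $\omega\le0$, and let $F=(e^{\varepsilon/T}+1)^{-1}$. In the normalisation of [6], the total rates are

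$$
\frac{d}{dt}(N,E,J)=\frac1{2\pi}\int_{-\infty}^\infty d\varepsilon\,F\sum_{m,j}\mathbb T\,(1,\omega,m). \tag{4}
$$

The angular distributions per unit $y$ follow by inserting $|S|^2$ in the sum. Inserting $S_1^2-S_2^2$ instead gives the net particle flux $N_{\rm net}$, which is the flux of spin-weight $-\frac12$ minus that of spin-weight $+\frac12$.

The dependence on rotation will be carried by three functions:

$$
G_N=\frac12\int_{-1}^1\frac{A^2}{\Sigma}dx=A^2\frac{\arctan a}{a},\qquad
G_E=\frac12\int_{-1}^1\frac{A^3}{\Sigma^2}dx=\frac{A^2+AG_N}{2},\qquad
G_J=\frac{G_E-G_N}{\Omega}.
$$

Here $G_J=0$ at $a=0$, and $G_N\asymp A^{3/2}$, $G_E\asymp A^{5/2}$.

## 4 Analysis of the field equations

### 4.1 The angular equation

**Lemma 1.** *Every mode satisfies $|\omega|\le A(|\varepsilon|+p)$ and $|m|\le A^{3/2}(|\varepsilon|+p)$. If $p<\varepsilon$, then $\omega\ge\varepsilon/2$. If $\varepsilon<0<\omega$, then $p>|\varepsilon|$.*

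*Proof.* Equation (1) gives $\int W|S|^2dy=2p\int S_1S_2\,dy$, so $|W|\le p$ at some angle. Evaluate (2) there. For $p<\varepsilon$ this gives $\omega\ge\varepsilon/(1+u)$, and the other claims are immediate. ∎

Let $\mathcal N_w(\varepsilon,p)=\sum_m\sum_{p_j\le p}w$ for the weights $w=1,\omega,m$, with no restriction on the sign of $\omega$.

**Lemma 2.** *With $R=A^{3/2}(1+|\varepsilon|+p)\ln(2+p)$,*

$$
\begin{aligned}
\mathcal N_1&=G_Np^2+O(R),\\
\mathcal N_\omega&=G_E\,\varepsilon p^2+O\big(A(|\varepsilon|+p)R\big),\\
\mathcal N_m&=G_J\,\varepsilon p^2+O\big(A^{3/2}(|\varepsilon|+p)R\big).
\end{aligned}
$$

*Proof.* Fix $m$ and let $L_m$ be the length of the set $\{y:|W|\le p\}$. We first show that, for $0<\tau\le\frac12$,

$$
\#\{j:p_j\le p\}=\frac1\pi\int\sqrt{(p^2-W^2)_+}\,dy+O\big(\ln(2/\tau)+\tau pL_m\big). \tag{5}
$$

By Sturm's oscillation theorem [17], the left side differs by $O(1)$ from the number of zeros of $S_1$ for any real solution of (1) with parameter $p$. Put $S_2/S_1=-\tan\phi$. Then $\phi'=p+W\sin2\phi$, so $\phi$ crosses multiples of $\pi/2$ only upwards.

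As a function of $\sin\theta$, $W$ has at most one critical point. The range of $y$ therefore splits into boundedly many intervals on which $W$ is monotone and one of the following holds.

1. $|W|\le p\sqrt{1-\tau^2}$. Set $W=p\tanh\eta$ and $\tan\psi=\cosh\eta\tan\phi+\sinh\eta$. Then
$$\psi'=\sqrt{p^2-W^2}+\eta'\,\frac{\tanh\eta\tan\psi+\operatorname{sech}\eta}{1+\tan^2\psi}.$$
The last term is at most $|\eta'|$ in modulus, and $|\eta|\le\ln(2/\tau)$. The zeros of $S_1$ are the points where $\psi=\pi/2$ modulo $\pi$.
2. $p\sqrt{1-\tau^2}<|W|<p$. In every second quadrant $W\sin2\phi<0$. Crossing such a quadrant takes a length at least $\int_0^{\pi/2}d\phi/[p(1-\sqrt{1-\tau^2}\sin2\phi)]\ge\pi/(2\tau p)$. Both the number of zeros and the integral in (5) are thus $O(1+\tau pL_m)$.
3. $|W|\ge p$. Those quadrants cannot be crossed, so there are $O(1)$ zeros.

This proves (5).

Now take $\tau=1/(2+p)$. If $|W|>p$ everywhere, both the count and the integral vanish. By (2), at most $2A^{3/2}(|\varepsilon|+p)+1$ values of $m$ remain, and they obey the bounds on $|\omega|$ and $|m|$ in Lemma 1. Also $\sum_mL_m\le\int(2p\varrho+1)dy$. The errors in (5) therefore sum to $O(R)$.

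At fixed $y$, the values of $W$ form an arithmetic progression of step $1/\varrho$, and by (2) the weight $w$ is affine in $W$. Hence

$$
\frac1\pi\sum_mw\sqrt{(p^2-W^2)_+}=\frac12\varrho p^2\,w|_{W=0}+O\Big(p\sup_{|W|\le p}|w|\Big).
$$

Integrating over $y$ gives the three formulae. ∎

For the angular distributions we need a local counterpart. A hat denotes division by $T$.

**Lemma 3.** *Let $T\to\infty$, allowing $a,m,\varepsilon,y$ to vary. Suppose that $\theta\in[\theta_0,\pi-\theta_0]$ for a fixed $\theta_0>0$, that $\hat\varepsilon$ is bounded, and that $W(y)/T\to\hat W$. Then, for every real continuous $\varphi$ with compact support in $(0,\infty)$,*

$$
\liminf\frac1T\sum_j\varphi(\hat p_j)^2|S_j(y)|^2\ \ge\ \int\frac{d\xi}{2\pi}\,\varphi\Big(\sqrt{\xi^2+\hat W^2}\Big)^2 .
$$

*Proof.* Centre the coordinate at $y$ and stretch it by $T$. Since $|u'|\le1$ and $|\varrho'/\varrho|\le|\cot\theta|+1$, the potential of $\mathcal D/T$ converges locally uniformly to the constant $\hat W$, on intervals that exhaust $\mathbb R$. Extend $\mathcal D/T$ by zero outside its interval. It then converges on $C_c^\infty$, which is a core of the constant-coefficient operator $\mathcal D_\infty$.

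Convergence on a core implies strong convergence of bounded continuous functions of self-adjoint operators [18]. Apply this to $\varphi(p)$ and $p\varphi(p)$. For $\psi\in C_c^\infty$ it gives $\varphi(\mathcal D/T)\psi\to\varphi(\mathcal D_\infty)\psi$ in $H^1_{\rm loc}$, and hence at the origin.

For each spinor component $\alpha$ and $\|\psi\|=1$, Cauchy–Schwarz gives

$$
T^{-1}\sum_j\varphi(\hat p_j)^2S_{\alpha,j}(y)^2\ge|(\varphi(\mathcal D/T)\psi)_\alpha(0)|^2.
$$

Take the limit, then the supremum over $\psi$, and add the two components. The result is the trace of the kernel of $\varphi(\mathcal D_\infty)^2$ on the diagonal, which is the stated integral. ∎

The net flux is governed by an exact sum rule.

**Lemma 4.** *Let $g$ be a $C^2$ function of $x\in[-1,1]$, and put $b_j=\int g\,(S_{1,j}^2-S_{2,j}^2)\,dy$. Then*

$$
b_j=\frac1{p_j}\int g'S_1S_2\,dy=\frac1{2p_j^2}\int\Big[g'W|S|^2+\frac{g''}2(S_2^2-S_1^2)\Big]dy,
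$$

$$
\sum_jb_j=-\frac{\operatorname{sgn}m}{4}\int g'\,dy .
$$

*Proof.* From (1),

$$
(S_1S_2)'=p(S_2^2-S_1^2),\qquad 2pS_1S_2=2WS_2^2-(S_2^2)'=2WS_1^2+(S_1^2)'.
$$

Integration by parts gives both expressions for $b_j$. It also gives $b_j=(2p_j^2)^{-1}\int(2g'W+g'')S_2^2\,dy$, where $g'W$ is bounded.

For $m>0$, regularity at $y=0$ implies $S_2(y)=-p\int_0^y\exp(\int_z^yW)\,S_1(z)\,dz$. By Parseval's identity,

$$
H(y):=\sum_j\frac{2S_{2,j}(y)^2}{p_j^2}=\int_0^y\exp\Big(2\int_z^yW\Big)dz .
$$

Thus $H$ is bounded and $H'=2WH+1$. For $m<0$, integration from the other pole gives $H'=2WH-1$. Finally, $\sum_jb_j=\frac14\int g'(2WH-H')\,dy$. ∎

### 4.2 The radial equation

We use the familiar action of transfer matrices on the hyperbolic plane [19]. Let $\omega>0$ and $\varepsilon\ne0$. Normalise the conserved flux by $|P_+|^2-|P_-|^2=1$, and put

$$
\mathbf v=(Z,X,Y),\qquad Z=|P_+|^2+|P_-|^2,\qquad X+iY=2P_-P_+^* .
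$$

Then $Z^2-X^2-Y^2=1$. With $\partial=f\,d/dr$, equation (3) reads

$$
\partial Z=2\mu X,\qquad\partial X=2\mu Z-2qY,\qquad\partial Y=2qX. \tag{6}
$$

This flow preserves hyperbolic distance. Let $\mathbf v_H$ and $\mathbf v_I$ be the solutions that are purely ingoing at the horizon and at infinity, respectively. Each tends to $(1,0,0)$ at its own end. Their distance $d$ is constant, and evaluating it at infinity gives

$$
\mathbb T=\operatorname{sech}^2(d/2). \tag{7}
$$

Where $|q|>\mu$, the generator of (6) fixes the point $\mathbf v_*=(\cosh\chi,0,\sinh\chi)$, with $\tanh\chi=\mu/q$. Every solution therefore obeys

$$
|\partial\operatorname{dist}(\mathbf v,\mathbf v_*)|\le|\partial\chi|. \tag{8}
$$

The ratio $\mu/|q|$ vanishes at both ends and has a single peak. Indeed, $\mu$ is increasing and concave in $s$, while $q$ is increasing and affine. For $\varepsilon>0$ the superlevel sets of $\mu/q$ are therefore intervals. For $\varepsilon<0$ the ratio increases up to the zero of $q$ and decreases after it.

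**Lemma 5.**

(a) *If $p<\varepsilon$, then $\mu/q\le p/\varepsilon$ and $\mathbb T\ge1-p^2/\varepsilon^2$.*

(b) *If $\varepsilon<0$ or $p\ge100|\varepsilon|$, then $\mathbb T\le Ce^{-cp}$.*

(c) *If $n$ is large, $\varepsilon>0$ and $\gamma=1-\varepsilon/p\ge\frac12n^{-1/2}$, then $\mathbb T\le Ce^{-cp\gamma^2}$.*

*Proof.* (a) We have $\sqrt f\le1+s/2A$ and, by Lemma 1, $q\ge\varepsilon(1+s/2A)$. This bounds $\mu/q$. Then (8) gives $d\le2\max\chi\le2\operatorname{artanh}(p/\varepsilon)$, and (7) applies. This is a bound of the total-variation type introduced by Visser [20].

For (b) and (c) we first prove

$$
\mathbb T\le4e^{2\pi-2\mathcal S},\qquad\mathcal S=\int(\mu-|q|)_+\frac{dr}f. \tag{9}
$$

We may assume $\mathcal S>\pi$. The barrier $\mu>|q|$ is an interval. Between it and the horizon, $\chi$ is monotone, so (8) gives $\operatorname{dist}(\mathbf v_H,\mathbf v_*)\le|\chi|$. Equivalently, $Z-Y\tanh\chi\le1$. At the inner edge of the barrier this becomes $Z-\sigma Y\le1$, where $\sigma$ is the sign of $q$ there. Inside the barrier,

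$$
\partial(Z-\sigma Y)=2(\mu-\sigma q)X,\qquad\partial X\ge2(\mu-|q|)Z.
$$

While $X<0$, the inequality $Z-\sigma Y\le1$ persists. Hence $1+X^2=(Z-\sigma Y)(Z+\sigma Y)\le2Z$, and so $\partial\arctan X\ge\mu-|q|$. Thus $X\ge0$ once an amount $\pi/2$ of the integral $\mathcal S$ has accumulated. From then on, $\partial\operatorname{arsinh}X\ge2(\mu-|q|)$.

At the radius that halves $\mathcal S$, we conclude that $\operatorname{arsinh}X_H\ge\mathcal S-\pi$. The same argument, run inwards from infinity, gives $\operatorname{arsinh}X_I\le-(\mathcal S-\pi)$. Since $\operatorname{arsinh}X$ is the signed distance from the geodesic $X=0$, we have $d\ge2\mathcal S-2\pi$. This proves (9).

It remains to bound $\mathcal S$ below. In both (b) and (c) we have $|\varepsilon|<p$, so $\omega/A\le2p$. Also $1-1/r\le f\le r^2$. Write $t=r-1$, and note that $|q|\le|\varepsilon|+6pt$ for $t\le1$.

- If $p\ge100|\varepsilon|$, take $10^{-3}\le t\le2\cdot10^{-3}$. There $\mu\ge0.031p$ and $|q|\le0.022p$, so $\mathcal S\ge cp$.
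- If $\varepsilon<-p/100$, then $q$ vanishes at some $s_0\ge1/200$. For $s_0\le s\le1.01s_0$ we have $|q|\le p/100$ and $\mu\ge p/21$. Hence $\mathcal S\ge\frac p2\int dr/r\ge cp$.
- In case (c), take $\gamma/48\le t\le\gamma/24$. For large $n$, $r^{1-n}\le\gamma/4$ there, so $\mu\ge p(1-\gamma/4)$. Also $q\le p(1-3\gamma/4)$. Hence $\mathcal S\ge cp\gamma^2$. ∎

### 4.3 Solution near the horizon

Consider (3) with $q$ replaced by $\varepsilon$ and $f$ by $f_0=1-e^{-4\pi T(r-1)}$. This is the two-dimensional problem solved in [15]. We extract its transmission coefficient in the form we need.

For $p<\varepsilon$ put $k=\sqrt{\varepsilon^2-p^2}$, $\alpha=\varepsilon/4\pi T$ and $\beta=k/4\pi T$. With dots denoting $d/df_0$,

$$
f_0(1-f_0)^2\ddot P_++\tfrac12(1-f_0)(1-3f_0)\dot P_++\Big[\frac{2\alpha^2-i\alpha(1-f_0)}{2f_0}-\alpha^2+\beta^2\Big]P_+=0 .
$$

The ingoing solution is

$$
P_+=f_0^{-i\alpha}(1-f_0)^{i\beta}\,{}_2F_1\big(i\beta-i\alpha,\ \tfrac12+i\beta-i\alpha;\ \tfrac12-2i\alpha;\ f_0\big).
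$$

At large $r$ it behaves as $c_{\rm in}e^{-ikr}+c_{\rm out}e^{ikr}$. Gauss's connection formula and the identity $|\Gamma(iz)\Gamma(\frac12+iz)|^2=2\pi^2/(z\sinh2\pi z)$ give

$$
\Big|\frac{c_{\rm out}}{c_{\rm in}}\Big|^2=\frac{(\alpha-\beta)\sinh2\pi(\alpha-\beta)}{(\alpha+\beta)\sinh2\pi(\alpha+\beta)} .
$$

The two waves have $P_-/P_+=i(\varepsilon\mp k)/p$. They therefore carry fluxes of magnitude $2k|c_{\rm in}|^2/(\varepsilon+k)$ and $2k|c_{\rm out}|^2/(\varepsilon-k)$. It follows that

$$
\mathbb T_0=1-\frac{\sinh[(\varepsilon-k)/2T]}{\sinh[(\varepsilon+k)/2T]},\qquad
\Phi(\varepsilon,k):=F\,\mathbb T_0=\frac{e^{k/T}-1}{e^{(\varepsilon+k)/T}-1}. \tag{10}
$$

We set $\mathbb T_0=0$ for $p\ge\varepsilon$. It is a non-increasing function of $p$.

## 5 Results

### 5.1 Transmission coefficient

**Proposition 6.** *For large $n$, all $a$, and $p<\varepsilon$, with $h=\varepsilon/k$,*

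$$
|\mathbb T-\mathbb T_0|\le Ch^3\Big[\frac1\varepsilon+\Big(1+\frac\varepsilon n\Big)\frac{\ln^2n}{n}\Big].
$$

*Proof.* We may assume that $h^3/\varepsilon$ is below a small absolute constant, since otherwise the claim is trivial. Lemma 1 gives $\varepsilon/2\le\omega\le2A\varepsilon$. We match at $r_1=1+2\ln n/n$.

*Outer region.* We iterate the adiabatic transformation once, as in [21]. Boost $\mathbf v$ in the $(Z,Y)$ plane so that $\mathbf v_*$ becomes $(1,0,0)$. With $\kappa=\sqrt{q^2-\mu^2}$, the boosted components satisfy

$$
\partial\tilde Z=-(\partial\chi)\tilde Y,\qquad\partial X=-2\kappa\tilde Y,\qquad\partial\tilde Y=2\kappa X-(\partial\chi)\tilde Z .
$$

This generator fixes the point with $\tilde Y=0$ and $X/\tilde Z=\vartheta$, where

$$
\vartheta=\frac{\partial\chi}{2\kappa}=\frac{\mu\,(qf_r/2-fq_r)}{2\kappa^3}.
$$

By Lemma 5(a), $\mu\le q$ and $\kappa\ge q/h$. For $r\ge r_1$ we have $(n-1)r^{-n}\le1$, and so

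$$
\frac{f_r}q\le\frac3\varepsilon,\qquad\frac fq\le\frac2\varepsilon,\qquad\frac{q_r}q\le\frac{4r}{1+2s}\le4.
$$

Hence $|\vartheta|\le Ch^3/\varepsilon$, and $\vartheta\to0$ at infinity.

The numerator of $d(\vartheta^2)/dr$ is a sum of boundedly many powers of $r$. By Descartes' rule of signs, $|\vartheta|$ has boundedly many intervals of monotonicity, so its total variation is also $O(h^3/\varepsilon)$. The analogue of (8) for the new fixed point gives

$$
\operatorname{dist}(\mathbf v_I,\mathbf v_*)\le Ch^3/\varepsilon\qquad\text{at }r_1. \tag{11}
$$

*Inner region.* Give the quantities of Section 4.3 a subscript 0. For $t=r-1\le r_1-1$,

$$
f-f_0=O\big(nt^2e^{-(n-1)t}\big)+O(t^2)+\frac{2t}A\big(1-e^{-(n-1)t}\big),\qquad f_0\asymp\min(1,nt).
$$

Thus $f/f_0=1+O(t)$, and also $q/\varepsilon=1+O(t)$. The coefficients $q/f$ and $p/\sqrt f$ consequently differ from their model values by $O(\varepsilon t/f_0)$.

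By (8), the ingoing model solution $\mathbf v_0$ stays within $2\operatorname{artanh}(p/\varepsilon)$ of $(1,0,0)$, so $Z_0\le2h^2$. The difference of the two generators, applied to $\mathbf v_0$, therefore has length at most $Ch^2\varepsilon t/f_0$. The exact flow is isometric, and $\mathbf v_H=\mathbf v_0$ at the horizon. Hence

$$
\operatorname{dist}(\mathbf v_H,\mathbf v_0)\le Ch^2\varepsilon\int_0^{r_1-1}\frac{t\,dt}{f_0}\le Ch^2\varepsilon\frac{\ln^2n}{n^2}\qquad\text{at }r_1. \tag{12}
$$

*Matching.* The limit of $\mathbf v_{*0}$ at infinity represents the ingoing plane wave. So $\mathbb T_0=\operatorname{sech}^2(d_0/2)$, where $d_0=\lim_{r\to\infty}\operatorname{dist}(\mathbf v_0,\mathbf v_{*0})$. By (8), this distance changes beyond $r_1$ by at most $\chi_0(\infty)-\chi_0(r_1)\le Ch^2/n^2$. At $r_1$ we also have $|\chi-\chi_0|\le Ch^2\ln n/n$.

Combine these estimates with (11) and (12) by the triangle inequality, and use $|\mathbb T-\mathbb T_0|\le|d-d_0|$. ∎

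### 5.2 Total emissivities

Our first result needs no limit in either parameter.

**Theorem 7.** *For all $n\ge2$ and $a\ge0$,*

$$
\frac{dN}{dt}\asymp G_NT^3\asymp n^3A^{3/2},\qquad\frac{dE}{dt}\asymp G_ET^4\asymp n^4A^{5/2},\qquad\Omega\frac{dJ}{dt}=\frac{dE}{dt}\big(1+O(A^{-1})\big).
$$

*Proof.* Lemma 2 gives $\mathcal N_1\le CG_N(1+|\varepsilon|+p)^2$. Call a mode with $\omega>0$ *suppressed* if $\varepsilon<0$ or $p\ge100|\varepsilon|$. Such modes have $p>|\varepsilon|$, so Lemma 5(b) gives

$$
\sum_{\rm suppressed}(1+p)\,\mathbb T\le CG_Ne^{-c|\varepsilon|}. \tag{13}
$$

The remaining modes have $\varepsilon>0$ and $\omega\le101A\varepsilon$, and they number at most $CG_N(1+\varepsilon)^2$. Since $\mathbb T\le1$ and $T\ge1/4\pi$, equation (4) gives the upper bounds.

For the lower bounds, keep only the modes with $p\le\varepsilon/2$. They have $\omega>0$ and $\mathbb T\ge3/4$. For $\varepsilon$ above an absolute constant, Lemma 2 gives $\mathcal N_1(\varepsilon,\varepsilon/2)\ge G_N\varepsilon^2/8$ and $\mathcal N_\omega(\varepsilon,\varepsilon/2)\ge G_E\varepsilon^3/8$. Integrate against $F$, again using $T\ge1/4\pi$.

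Finally, $m\Omega=\omega-\varepsilon$. By the upper-bound argument, the flux weighted by $|\varepsilon|$ is $O(G_NT^4)$. ∎

In each dimension with $n\ge2$, the three rates therefore grow as $a^3$, $a^5$ and $a^6$ at rapid rotation. The mean energy of a quantum is of order $(1+a^2)T$, which quantifies the raised effective temperature observed in [7].

**Theorem 8.** *As $n\to\infty$, uniformly in $a\ge0$,*

$$
\frac{dN}{dt}=\frac{I_N}\pi G_NT^3\big(1+O(n^{-1/2})\big),\qquad\frac{dE}{dt}=\frac{I_E}\pi G_ET^4\big(1+O(n^{-1/2})\big),
$$

$$
\frac{dJ}{dt}=\frac{I_E}\pi G_JT^4+O(n^{-1/2}A^3T^4),
$$

*where*

$$
I_N=\frac{\pi^2}4-2\ln2-\frac{\zeta(3)}4\approx0.7806,\qquad I_E=\frac72\zeta(3)+\frac{\pi^2}6-4\ln2-\frac{\pi^4}{180}\approx2.538 .
$$

*Proof.* We first show that

$$
\int d\varepsilon\,F\sum_{m,j}|\mathbb T-\mathbb T_0|=O(G_Nn^{5/2}). \tag{14}
$$

The suppressed modes and the range $0<\varepsilon<1$ contribute $O(G_N)$. Let $\varepsilon\ge1$ and $p<100\varepsilon$, and put $\ell_\varepsilon=\varepsilon\ln(2+\varepsilon)$. By Lemma 2 and summation by parts, the sum of a monotone function of $p$ equals its integral against $2G_Np\,dp$, with an error at most $CG_N\ell_\varepsilon$ times its supremum. There are three ranges.

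1. The modes with $|p/\varepsilon-1|\le n^{-1/2}$ number at most $CG_N(n^{-1/2}\varepsilon^2+\ell_\varepsilon)$.
2. For $p>(1+n^{-1/2})\varepsilon$, Lemma 5(c) gives $\mathbb T\le Ce^{-c(p-\varepsilon)^2/\varepsilon}$. The sum is at most $CG_N(\varepsilon^{3/2}+\ell_\varepsilon)$.
3. For $p<(1-n^{-1/2})\varepsilon$ we have $h\le n^{1/4}$, so $\sum h^3\le CG_N(n^{1/4}\varepsilon^2+n^{3/4}\ell_\varepsilon)$. Proposition 6 applies to these modes.

Since $T\asymp n$, integration against $F$ gives $O(G_Nn^{5/2})$ in the first two ranges and $O(G_Nn^{9/4}\ln^2n)$ in the third. This proves (14). By Lemma 1 and (13), inserting $|\omega|$ or $|m|$ multiplies this bound by $CAn$ or $CA^{3/2}n$, respectively.

We may thus replace $\mathbb T$ by $\mathbb T_0$ in (4). All modes with $\mathbb T_0\ne0$ have $\omega>0$, and $\mathbb T_0$ is monotone in $p$. Lemma 2 converts the sums into integrals, with errors smaller than those above. Using $p\,dp=-k\,dk$, we obtain the stated formulae with

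$$
(I_N,I_E)=\int_0^\infty d\varepsilon\,(1,\varepsilon)\int_0^\varepsilon k\,\frac{e^k-1}{e^{\varepsilon+k}-1}\,dk .
$$

Expand the denominator in a geometric series, and put $e_\nu(j)=(2j-1)^{-\nu}-(2j)^{-\nu}$. Then

$$
I_N=\sum_{j\ge1}\frac{e_2(j)}j,\qquad I_E=\sum_{j\ge1}\Big[\frac{2e_3(j)}j+\frac{e_2(j)}{j^2}\Big].
$$

Partial fractions give

$$
\sum\frac1{j(2j-1)^2}=\frac{\pi^2}4-2\ln2,\qquad\sum\frac1{j^2(2j-1)^2}=\frac{2\pi^2}3-8\ln2,
$$

$$
\sum\frac1{j(2j-1)^3}=\frac74\zeta(3)-\frac{\pi^2}4+2\ln2,
$$

and the values of $I_N$ and $I_E$ follow. ∎

Perfect transmission for $p<\varepsilon$, as in geometrical optics, would give $3\zeta(3)/4$ and $7\pi^4/240$ in place of $I_N$ and $I_E$. The true limits are smaller by the factors $0.866$ and $0.893$, whatever the rotation.

Between $a=0$ and $a=1$, the limiting enhancement factors are $G_N(1)=\pi$ for particles and $G_E(1)=\pi+2$ for energy. The values found in [6] at $n=6$ are about 3 and 5.7. Our error bound does not by itself guarantee such closeness at $n=6$.

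### 5.3 Flux and power spectra

Define

$$
\rho(\omega,x)=\frac{\omega^2\sqrt{A\Sigma}}{4\pi^2}\int_{|\mathbf z|<1}d^2z\ \Phi\Big(\omega(1-uz_1),\ \omega\sqrt{(1-u^2)(1-|\mathbf z|^2)}\Big).
$$

**Theorem 9.** *As $n\to\infty$, uniformly in $a\ge0$ and in the frequency interval $B\subset(0,\infty)$,*

$$
\int_{-1}^1dx\,\bigg|\int_Bd\omega\Big(\frac{d^3N}{dx\,dt\,d\omega}-\rho\Big)\bigg|=o(1)\,\frac{dN}{dt}.
$$

*The same holds for $E$, with $\omega\rho$ in place of $\rho$. In particular, in this sense,*

$$
\frac{d^2N}{dx\,dt}\simeq\frac{I_NT^3}{2\pi}\,\frac{(1+a^2)^2}{1+a^2\cos^2\theta},\qquad
\frac{d^2E}{dx\,dt}\simeq\frac{I_ET^4}{2\pi}\,\frac{(1+a^2)^3}{(1+a^2\cos^2\theta)^2}. \tag{15}
$$

*Proof.* Consider the measure

$$
\frac{A^2}{4\pi^2\Sigma}\,\Phi\big(\varepsilon,\sqrt{\varepsilon^2-W^2-\xi^2}\big)\,d\varepsilon\,dW\,d\xi\qquad\text{on }W^2+\xi^2<\varepsilon^2,\ \varepsilon>0, \tag{16}
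$$

with $\omega$ given by (2). The substitution $(\varepsilon,W,\xi)=\omega\,(1-uz_1,\ u-z_1,\ \sqrt{1-u^2}\,z_2)$ has Jacobian $\omega^2(1-u^2)^{3/2}$, and it turns (16) into $\rho\,d\omega$. Integrating (16) directly, with weights $1$ and $\omega$, gives the right sides of (15).

Fix $\theta_0>0$. Take any sequence with $n\to\infty$, arbitrary $a$ and $B$, and $\theta\in[\theta_0,\pi-\theta_0]$. Pass to a subsequence along which $u$ and the endpoints of $(1-u^2)B/T$ converge, possibly to infinity. As $m$ varies, $W/T$ runs through a progression of step $1/(\varrho T)\le1/(T\sin\theta_0)$, which tends to zero.

At fixed $\hat\varepsilon>0$, Proposition 6 gives $\mathbb T-\mathbb T_0\to0$ locally uniformly in $\hat p<\hat\varepsilon$. Apply Lemma 3 with $\varphi^2$ approximating $\mathbb T_0$ from below, and then apply Fatou's lemma in $(\hat\varepsilon,\hat W)$. All terms are non-negative. The exact particle or energy density in $B$ is therefore at least that of (16), up to $o(1)$ times the corresponding density (15). Since the sequence was arbitrary, this lower bound is uniform. The same bound holds for the complement of $B$.

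The densities (15) decrease with $|x|$, so the excluded polar caps carry at most a fraction $1-\cos\theta_0$ of their integrals. Letting $\theta_0\to0$, the integrated deficit is $o(1)$ of the total, both in $B$ and in its complement. By Theorem 8, the exact and limiting totals agree to relative order $n^{-1/2}$. Hence the integrated excess is also $o(1)$ of the total. ∎

The equatorial concentration found in [6] thus takes a simple form. The limiting profiles have equator-to-pole ratio $1+a^2$ for particles and $(1+a^2)^2$ for energy.

### 5.4 Net flux

Rotating black holes emit the two helicities asymmetrically [22, 7, 8], an effect that has also been studied through the chiral anomaly [23]. It is one power of $T$ smaller than the total flux, so Theorem 9 does not detect it.

**Theorem 10.** *For fixed $a$ and every $g\in C^2[-1,1]$,*

$$
\lim_{n\to\infty}\frac1{T^2}\int_{-1}^1g\,\frac{d^2N_{\rm net}}{dx\,dt}\,dx=\frac\pi{24}\,a(1+a^2)^2\int_{-1}^1\frac{g(x)\,x\,dx}{(1+a^2x^2)^2}.
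$$

*Proof.* Here constants may depend on $a$ and $g$. The integral on the left equals $(2\pi)^{-1}\int F\,Q\,d\varepsilon$, where $Q=\sum_mQ_m$ and $Q_m=\sum_j\mathbb Tb_j$.

Lemma 4 gives $|b_j|\le C\min(1,1/p_j)$. Together with Lemma 2 and (13), this yields $|Q|\le C(1+\varepsilon)$ for $\varepsilon>0$ and $|Q|\le Ce^{-c|\varepsilon|}$ for $\varepsilon<0$. By dominated convergence, it suffices to find $\lim Q/T$ at fixed $\hat\varepsilon>0$. Constants may now also depend on $\hat\varepsilon$. By Lemma 1 and (13), we may restrict to $|\hat m|\le101A^{3/2}\hat\varepsilon$ at a cost $O(1)$.

The sum rule gives

$$
Q_m=-\frac{\operatorname{sgn}m}4\int g'dy-\sum_j(1-\mathbb T)\,b_j .
$$

By Lemma 5(a), $1-\mathbb T\le\min(1,p^2/\varepsilon^2)$. By (5), at most $C(1+p)$ of the $p_j$ lie below $p$. Hence $\sum_j(1-\mathbb T)/p_j^2=O(1/T)$. Now use the second expression for $b_j$ in Lemma 4, noting that $|g'W|\le CT$. It shows that $Q_m$ is uniformly bounded, that the $g''$ term is negligible, and that the eigenvalues with $\hat p_j>P\ge1$ contribute $O(1/P)$.

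Let $\hat m$ tend to a non-zero limit. The measures $T^{-1}\sum_j\delta(\hat p-\hat p_j)|S_j|^2dy$ then converge on bounded ranges of $\hat p$ to the image of $dy\,d\xi/2\pi$ under $\hat p=(\xi^2+\hat W^2)^{1/2}$. Indeed, Lemma 3 gives the lower bound, and (5) with $\tau=1/T$ gives convergence of the masses.

Away from $\hat p=\hat\varepsilon$, Proposition 6 and Lemma 5(c) give $\mathbb T-\mathbb T_0\to0$ locally uniformly. Since $\int\hat W\,d\xi/(\xi^2+\hat W^2)=\pi\operatorname{sgn}\hat W$, we obtain

$$
Q_m\to\int g'\,dy\,\bigg[-\frac{\operatorname{sgn}\hat m+\operatorname{sgn}\hat W}4+\int\frac{d\xi}{4\pi}\frac{\mathbb T_0\,\hat W}{\xi^2+\hat W^2}\bigg].
$$

By bounded convergence, $Q/T$ tends to the integral of this expression over $\hat m$. At fixed $y$, the last term is odd in $\hat W$ and integrates to zero. The first term equals $-\frac12$ for $0<\hat m<\varrho u\hat\varepsilon$ and vanishes otherwise. As $\varrho u=aA\sin^2\theta/\Sigma$,

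$$
\frac QT\to\frac{\hat\varepsilon}2\int g\,(\varrho u)'\,dy=\hat\varepsilon\,aA^2\int_{-1}^1\frac{g\,x}{\Sigma^2}\,dx .
$$

Finally, $\int_0^\infty\hat\varepsilon\,d\hat\varepsilon/(e^{\hat\varepsilon}+1)=\pi^2/12$. ∎

Unlike $I_N$ and $I_E$, the coefficient $\pi/24$ contains no trace of the greybody factor.

## 6 Conclusions

We have determined analytically how fermion emission on the brane depends on dimension and rotation. For all $n\ge2$ and $a\ge0$, the particle and energy rates are fixed up to absolute constants, and so is the angular momentum rate at rapid rotation. At large $n$ the emissivities and angular distributions have closed forms that hold uniformly in $a$, and the helicity asymmetry has a closed form at each fixed $a$. The enhancement and equatorial concentration found numerically in [6] are thereby described by explicit functions over the whole range of rotation.

We have not evaluated the absolute constants in Theorem 7 or in the error terms. The closed forms are asymptotic in $n$, so precise values at $n\le7$ still require numerical work. The case $n=1$ is excluded, because its temperature tends to zero at large $a$. All our results concern a test field on the fixed background, and do not address the classical instability of very rapidly rotating black holes [24].
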